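\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\veps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newenvironment{thmlist}
 {\begin{enumerate}[label=\roman*),leftmargin=1.8em]}{\end{enumerate}}

\begin{document}

\title[Weakly coupled bound states or a quantitative bound]
{Weakly coupled bound states or a quantitative bound: a short proof of the
dichotomy for Schr\"odinger type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoang, Hundertmark, Richter and Vugalter showed that the integrability of $1/T$
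near the zeros of $T$ decides whether $T(p)+V$ obeys a Cwikel--Lieb--Rozenblum
type bound or has a bound state for every attractive potential. We give a short
proof of this result. The bound is obtained by integrating one linear inequality
over the level sets of $T$ and $V$ simultaneously. The bound state comes from one
explicit trial function.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction: weakly coupled bound states or a quantitative bound}

This note is about the number $N(T(p)+V)$ of strictly negative eigenvalues,
counted with multiplicity, of
\[
  T(p)+V \quad\text{on } L^2(\R^d).
\]
Here $p=-i\nabla$, the symbol $T:\R^d\to[0,\infty)$ is measurable, and the real
potential $V$ is \emph{admissible}, by which we mean relatively form compact with
respect to $T(p)$; see Section~\ref{sec:setup}.

For $T(\eta)=|\eta|^2$ the behavior of this number depends on the dimension. If
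$d\le2$, an attractive potential binds however weak it is \cite{Simon76}. If
$d\ge3$, the Cwikel--Lieb--Rozenblum (CLR) inequality
\cite{Cwikel,Lieb,Rozenblum} rules this out. Hoang, Hundertmark, Richter and
Vugalter \cite{HHRV} found that for a general symbol the two cases are separated
by the integrability of $T^{-1}$. Their result consists of an existence theorem,
a quantitative bound, and a theorem saying that the two are complementary. We
prove all three, keeping their numbering. Statements and proofs from \cite{HHRV}
are quoted from the preprint version.

Two simpler routes to bounds of CLR type are known. Hundertmark, Kunstmann, Ried
and Vugalter \cite{HKRV} streamlined the method of Cwikel used in \cite{HHRV}.
They treat general $T$ by means of the Birman--Schwinger principle, Ky Fan's
inequality for singular values and an estimate for maximal Fourier multipliers.
The other route, the shortest we know of, is due to Rumin \cite{Rumin10,Rumin11}
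and Frank \cite{Frank}; see also the review \cite{Nam}. It has two stages. One
first splits functions $\psi_j$ into low and high energy parts to prove a
nonlinear Sobolev inequality for the density $\sum_j|\psi_j|^2$. The potential
enters afterwards, through H\"older's inequality or a Legendre transform.

Our argument uses the same splitting but needs \emph{neither the density
inequality nor the duality step}. Whenever the kinetic energy is cut at a level
$E$, we cut the potential at the level $\alpha^2E$. Integration over $E$ then
reproduces the kinetic and the potential energy themselves, and what results is
a linear inequality for the number of bound states.

We begin with existence. Throughout, $1/0=\infty$ and $0\cdot\infty=0$, and
$V\ne0$ means that $V$ does not vanish almost everywhere.

\begin{theorem}[Weakly coupled bound states]\label{thm:weak}
Suppose that $T^{-1}\notin L^1_\loc(\R^d)$. Then $\inf\sigma(T(p))=0$, and
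$T(p)+V$ has a strictly negative eigenvalue for every admissible $V\neq0$ such
that
\begin{equation}\label{eq:attractive}
  V\le0 \qquad\text{or}\qquad V\in L^1(\R^d)\ \text{ and }\ \int V\dd x\le0 .
\end{equation}
\end{theorem}

\begin{remarks}
\begin{thmlist}
\item The hypothesis of \cite[Theorem 1.1]{HHRV} is that, for some compact set
$M$, the integral of $T^{-1}$ diverges over every
$M_\delta=\{\eta:\operatorname{dist}(\eta,M)\le\delta\}$, $\delta>0$. As
$M_\delta$ is compact, this implies $T^{-1}\notin L^1_\loc$. For sign changing
$V$ that theorem also asks $T$ to be locally bounded, which we do not need.
\item The idea of taking a function close to a plane wave, with Fourier transform
a truncation of $T^{-1}$, and adding a small correction is that of \cite{HHRV}.
There the correction is built by cutting off and mollifying. We give it by a
formula, which covers $\int V\dd x<0$ and $\int V\dd x=0$ together.
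\end{thmlist}
\end{remarks}

For the quantitative bound, write $V_-=\max(-V,0)$, let $|A|$ be the Lebesgue
measure of a set $A$, and put
\begin{equation}\label{eq:g}
  g(u):=\int_{T<u}\frac1{T(\eta)}\,\frac{\mathrm d\eta}{(2\pi)^d},
  \qquad G(u):=u\,g(u), \qquad u\ge0 .
\end{equation}

\begin{theorem}[Quantitative bound]\label{thm:bound}
For every admissible $V$ and every $0<\alpha<1$,
\begin{equation}\label{eq:bound}
\begin{split}
  N(T(p)+V)
  &\le\frac{\alpha^2}{(1-\alpha)^2}\int_0^\infty
       \big|\{V_->\alpha^2E\}\big|\,g(E)\dd E\\
  &\le\frac{\alpha^2}{(1-\alpha)^2}\int_{\R^d}G\big(V_-(x)/\alpha^2\big)\dd x .
\end{split}
\end{equation}
\end{theorem}

\begin{remarks}
\begin{thmlist}
\item This contains \cite[Theorem 1.3]{HHRV}, where $0<\alpha<1/4$ and the
prefactor is the larger number $\alpha^2/(1-4\alpha)^2$. We claim no record for
the constant: the bound of \cite{HKRV} has the same prefactor as \eqref{eq:bound}
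and a smaller integrand.
\item For $T(\eta)=|\eta|^2$, $d\ge3$ and $\alpha=1-2/d$, the first line of
\eqref{eq:bound} is the CLR inequality with $\frac d2(\frac d{d-2})^{d-1}$ times
the semiclassical constant. This agrees with the value obtained in \cite{Frank}
for operator-valued potentials.
\item The splitting at a variable energy goes back to the proof of Sobolev's
inequality by Chemin and Xu \cite{CheminXu}, and its use for orthonormal systems
to Rumin \cite{Rumin10}. The choice of a basis that is orthonormal for the
kinetic energy is Frank's, and an estimate like \eqref{eq:level} below, for an
arbitrary set, occurs in \cite{Frank} on the way to the density inequality. Our
contribution is to apply it to the level sets of $V_-$ and to integrate it as it
stands.
\end{thmlist}
\end{remarks}

The two theorems complement each other when $T$ is small only near its zeros.

\begin{theorem}\label{thm:both}
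Let $Z=\{T=0\}$ be compact, and suppose that for each $\delta>0$ there is a
$u>0$ with
\begin{equation}\label{eq:away}
  \int_{\{T<u\}\setminus Z_\delta}T^{-1}\dd\eta<\infty .
\end{equation}
Suppose also that the class of admissible potentials is not $\{0\}$.
\begin{enumerate}[label={\rm\alph*)},leftmargin=1.8em]
\item The condition
\begin{equation}\label{eq:div}
  \int_{Z_\delta}T^{-1}\dd\eta=\infty\quad\text{for some }\delta>0
\end{equation}
holds if and only if $N(T(p)+V)\ge1$ for all admissible $V\ne0$ with $V\le0$.
The same is true with ``$V\in L^1$ and $\int V\dd x\le0$'' in place of
``$V\le0$''.
\item The condition
\begin{equation}\label{eq:int}
  \int_{Z_\delta}T^{-1}\dd\eta<\infty\quad\text{for some }\delta>0
\end{equation}
holds if and only if there is a function $G_0$ with values in $[0,\infty]$ and
$\lim_{u\to0+}G_0(u)=0$ such that
\begin{equation}\label{eq:G0}
  N(T(p)+V)\le\int_{\R^d}G_0(V_-(x))\dd x\quad\text{for all admissible }V .
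\end{equation}
In that case $G_0(u)=\alpha^2(1-\alpha)^{-2}G(u/\alpha^2)$ is a possible choice
for any $0<\alpha<1$, and so is $\alpha^2(1-4\alpha)^{-2}G(u/\alpha^2)$ for any
$0<\alpha<1/4$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{thmlist}
\item The existence of a nonzero admissible potential is tacit in
\cite[Theorem 1.5]{HHRV}. It is automatic if $T(\eta)\to\infty$ as
$|\eta|\to\infty$, and we use it only for the two ``if'' statements.
\item It cannot be omitted. If only $V=0$ is admissible, the spectral properties
in a) and b) both hold trivially, whereas \eqref{eq:div} and \eqref{eq:int}
exclude each other by \eqref{eq:chain} below. This happens for
$T(\eta)=\min(|\eta|^2,1)$, because no nonzero multiplication operator on
$L^2(\R^d)$ is compact.
\end{thmlist}
\end{remarks}

Section~\ref{sec:setup} fixes the notation. Theorem~\ref{thm:weak} is proved in
Section~\ref{sec:existence}, and Theorems~\ref{thm:bound} and~\ref{thm:both} in
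Section~\ref{sec:bounds}.

\section{The general setup}\label{sec:setup}

We use the unitary Fourier transform
$\widehat\psi(\eta)=(2\pi)^{-d/2}\int e^{-i\eta\cdot x}\psi(x)\dd x$ and set
\[
  t[\psi]:=\int T|\widehat\psi|^2\dd\eta,\qquad
  \calQ:=\{\psi\in L^2(\R^d):t[\psi]<\infty\},\qquad
  q[\psi]:=t[\psi]+\int V|\psi|^2\dd x .
\]
A potential $V$ is admissible if the form
\[
  K_V:=(T(p)+1)^{-1/2}\,|V|\,(T(p)+1)^{-1/2}
\]
defines a compact operator. If $V$ is admissible and $|W|\le|V|$, then
$0\le K_W\le K_V$, so $W$ is admissible too.

From spectral theory we take only the following textbook facts about admissible
$V$; see \cite{SimonOT}. By the KLMN theorem, $q$ is closed and bounded below on
$\calQ$, and this defines $T(p)+V$. By Weyl's theorem,
$\sigma_\ess(T(p)+V)=\sigma_\ess(T(p))\subset[0,\infty)$. Hence, by the min-max
principle,
\begin{equation}\label{eq:minmax}
  N(T(p)+V)=\sup\big\{\dim L:\ L\subset\calQ\text{ a subspace},\
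  q<0\text{ on }L\setminus\{0\}\big\}.
\end{equation}

\section{Existence of bound states}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Since $T^{-1}$ is not essentially bounded, $\inf\sigma(T(p))=0$. By
\eqref{eq:minmax} it remains to find one function in $\calQ$ with $q<0$. If
$V\le0$, replacing $V$ by $\max(V,-e^{-|x|})$ only increases $q$. So we may
assume the second alternative in \eqref{eq:attractive}.

As $T^{-1}\notin L^1_\loc$, there is a point $\omega$ such that $T^{-1}$ is
integrable over none of the balls $B_n=\{|\eta-\omega|<1/n\}$. By monotone
convergence we can choose $\tau_n>0$ with
$c_n:=\int_{B_n}(T+\tau_n)^{-1}\dd\eta\ge n$. The function
\[
  \varphi_n(x):=\frac1{c_n}\int_{B_n}
  \frac{e^{i\eta\cdot x}}{T(\eta)+\tau_n}\dd\eta
\]
lies in $L^2$ and is an average of plane waves with momenta in $B_n$. Therefore
\[
  |\varphi_n|\le1,\qquad \varphi_n(x)\to e^{i\omega\cdot x},\qquad
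  t[\varphi_n]=\frac{(2\pi)^d}{c_n^2}\int_{B_n}\frac{T}{(T+\tau_n)^2}\dd\eta
  \le\frac{(2\pi)^d}{c_n}\to0 .
\]
Define $\phi$ by
\[
  \widehat\phi(\eta):=e^{-|\eta|^2-T(\eta)}\,\widehat V(\eta-\omega).
\]
Since $\widehat V$ is bounded, $\phi$ is bounded and belongs to $\calQ$. By
Fubini's theorem, and because $\widehat V\ne0$,
\[
  b:=\int\overline{\phi(x)}\,V(x)\,e^{i\omega\cdot x}\dd x
  =\int e^{-|\eta|^2-T(\eta)}\,|\widehat V(\eta-\omega)|^2\dd\eta>0 .
\]
The triangle inequality for the seminorm $t[\,\cdot\,]^{1/2}$ and dominated
convergence now give, for $\veps>0$,
\[
  \lim_{n\to\infty}q[\varphi_n-\veps\phi]
  =\veps^2t[\phi]+\int V\,|e^{i\omega\cdot x}-\veps\phi|^2\dd x
  =\int V\dd x-2\veps b+\veps^2q[\phi].
\]
This is negative for small $\veps$.
\end{proof}

\section{Quantitative bounds}\label{sec:bounds}

\subsection{Proof of Theorem \ref{thm:bound}}

Put $A_E:=\{V_->\alpha^2E\}$ and $I:=\int_0^\infty|A_E|\,g(E)\dd E$. The second
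inequality in \eqref{eq:bound} holds because $g$ is nondecreasing:
\[
  I=\int_{\R^d}\int_0^{V_-(x)/\alpha^2}g(E)\dd E\dd x
  \le\int_{\R^d}G\big(V_-(x)/\alpha^2\big)\dd x .
\]
For the first one we may assume $I<\infty$ and $V_-\ne0$. Then $g(E)<\infty$ for
some $E>0$, so $T>0$ almost everywhere.

Let $L$ be a subspace as in \eqref{eq:minmax}, of finite dimension $n$. Choose a
basis $\psi_1,\dots,\psi_n$ of $L$ for which the functions
$\sqrt T\,\widehat\psi_j$ are orthonormal in $L^2$. As $q[\psi_j]<0$, we have
\begin{equation}\label{eq:negative}
  1=t[\psi_j]\le\int V_-|\psi_j|^2\dd x .
\end{equation}
We claim that, for every $E>0$,
\begin{equation}\label{eq:level}
  \sum_j\int_{A_E}|\psi_j|^2\dd x
  \le\frac1\alpha\sum_j\int_{T\ge E}|\widehat\psi_j|^2\dd\eta
  +\frac{|A_E|\,g(E)}{1-\alpha}\,.
\end{equation}
This is trivial if $g(E)=\infty$. Otherwise write $\psi_j=h_j+\ell_j$, where
$\widehat\ell_j=\id_{\{T<E\}}\widehat\psi_j$. The value $\ell_j(x)$ is the
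scalar product of $\sqrt T\,\widehat\psi_j$ with the function
\[
  \eta\mapsto(2\pi)^{-d/2}e^{-i\eta\cdot x}\,T(\eta)^{-1/2}\,\id_{\{T<E\}}(\eta),
\]
whose squared norm is $g(E)$. So $\sum_j|\ell_j(x)|^2\le g(E)$ by Bessel's
inequality. Now integrate the convexity inequality
$|\psi_j|^2\le|h_j|^2/\alpha+|\ell_j|^2/(1-\alpha)$ over $A_E$ and sum over $j$.
Since $\|h_j\|_2^2=\int_{T\ge E}|\widehat\psi_j|^2\dd\eta$, this gives
\eqref{eq:level}.

Finally, integrate \eqref{eq:level} over $E>0$. We have
$\int_0^\infty\id_{A_E}\dd E=V_-/\alpha^2$ and
$\int_0^\infty\id_{\{T\ge E\}}\dd E=T$, so Tonelli's theorem and
\eqref{eq:negative} yield
\[
  \frac n{\alpha^2}\le\frac1{\alpha^2}\sum_j\int V_-|\psi_j|^2\dd x
  \le\frac n\alpha+\frac I{1-\alpha}\,.
\]
That is, $n\le\alpha^2(1-\alpha)^{-2}I$. \qed

\subsection{Proof of Theorem \ref{thm:both}}

We have
\begin{equation}\label{eq:chain}
  \eqref{eq:int}\ \Longrightarrow\ g(u_0)<\infty\text{ for some }u_0>0
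  \ \Longrightarrow\ T^{-1}\in L^1_\loc
  \ \Longrightarrow\ \text{\eqref{eq:div} fails}.
\end{equation}
Indeed, the first step is \eqref{eq:away}, the second uses $T^{-1}\le1/u_0$ on
$\{T\ge u_0\}$, and the third uses the compactness of $Z_\delta$. Thus exactly
one of \eqref{eq:div} and \eqref{eq:int} holds. Under \eqref{eq:div},
Theorem~\ref{thm:weak} gives both spectral properties in a). Under
\eqref{eq:int}, Theorem~\ref{thm:bound} gives \eqref{eq:G0} with the stated
functions $G_0$, since $G(u)\le u\,g(u_0)$ for $u\le u_0$.

The converse implications follow once we know that \eqref{eq:G0} is incompatible
with each of the properties in a). So we assume \eqref{eq:G0} and look for an
admissible $V\in L^1$ with $V<0$ and $N(T(p)+V)=0$.

Take an admissible $W\ne0$, and put $W_0=\min(|W|,e^{-|x|})$ and
$W_1=W_0*e^{-|\cdot|}$. Then $W_1$ is bounded, integrable and strictly positive.
It is admissible: the translations $U_y$ are strongly continuous and commute
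with $T(p)$, so
\[
  K_{W_1}=\int e^{-|y|}\,U_yK_{W_0}U_y^*\dd y
\]
is a norm convergent integral of compact operators. Tile $\R^d$ by unit cubes
$C_1,C_2,\dots$, choose $u_k>0$ with $G_0\le3^{-k}$ on $(0,u_k]$, and let
$V=-\min(W_1,u_k)$ on $C_k$. This $V$ is admissible, integrable and strictly
negative, and \eqref{eq:G0} gives $N(T(p)+V)\le\sum_{k\ge1}3^{-k}<1$. \qed

\end{document}
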